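\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\tA}{\widetilde A}
\newcommand{\oU}{\overline U}
\newcommand{\HT}{A^{\mathrm{HTS}}}
\newcommand{\VS}{A^{\mathrm{VS}}}
\DeclareMathOperator{\CT}{CT}

\title{Totally symmetric self-complementary plane partitions
invariant under the Mills--Robbins--Rumsey involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

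\begin{abstract}
We prove Conjectures~4 and~6 of Mills, Robbins and Rumsey
({\em J. Combin. Theory Ser.~A} {\bf 42}, 277--292) in their refined form.
They say that the totally symmetric self-complementary plane partitions fixed by
two involutions $\rho$ and $\gamma$ are equinumerous with half-turn symmetric and
vertically symmetric alternating sign matrices, with a statistic matching the
position of the $1$ on the boundary. Ishikawa had proved the unrefined count for
$\gamma$. We also construct the bijection between two classes of domino plane
partitions that he conjectured, prove his three conjectured determinant
evaluations, and evaluate a one-parameter refinement of the
Mills--Robbins--Rumsey determinant.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Mills, Robbins and Rumsey \cite{MRR1} conjectured that totally symmetric
self-complementary plane partitions imitate alternating sign matrices (ASMs) in
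several ways. The equality of the total numbers follows from work of Andrews
\cite{A} and Zeilberger \cite{Z1}, and the singly and doubly refined versions
(Conjectures~2 and~3 of \cite{MRR1}) were proved by Fonseca and Zinn-Justin
\cite{FZ}. The present paper concerns Conjectures~4 and~6, which describe the
counterparts of two symmetries of the square.

As in \cite{MRR1}, we encode the plane partitions of order $n$ by the set $\cB_n$
of integer arrays $b=(b_{ij})_{1\le i\le j\le n-1}$ with weakly decreasing rows
and columns and with $n-i\le b_{ij}\le n$. Set $b_{0j}=n$ and $b_{in}=n-i$, and
define
\[
U_k(b)=\sum_{s=1}^{n-k}(b_{s,s+k-1}-b_{s,s+k})
+\#\{s: n-k<s<n,\ b_{s,n-1}>n-s\}.
\]
The involution $\pi_k$ of $\cB_n$ replaces every entry $b_{ij}$ with $j-i=k-1$ by
\[
\begin{cases}
\min(b_{i-1,j},b_{i,j-1})+\max(b_{i,j+1},b_{i+1,j})-b_{ij}&\text{if }k\ge2,\\
b_{i-1,i}+b_{i,i+1}-b_{ii}&\text{if }k=1.
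\end{cases}
\]
Put $\rho=\pi_2\pi_4\pi_6\cdots$ and $\gamma=\pi_1\pi_3\pi_5\cdots$. Our main
result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] (Conjecture~4 of \cite{MRR1}.) Let $n\ge2$ and $0\le i<n$. The number
of $b\in\cB_n$ with $\rho(b)=b$ and $U_1(b)=i$ equals the number of half-turn
symmetric $n\times n$ ASMs with $a_{1,i+1}=1$.
\item[(ii)] (Conjecture~6 of \cite{MRR1}.) Let $n\ge3$ be odd and $1\le i\le n$.
The number of $b\in\cB_n$ with $\gamma(b)=b$ and $U_2(b)=i$ equals the number of
vertically symmetric $n\times n$ ASMs with $a_{i1}=1$.
\end{enumerate}
\end{theorem}

The closest earlier work is Ishikawa's paper \cite{I2}, a sequel to \cite{I1}.
He transported the involutions to a set $\cP_n$ of column-strict plane
partitions, expressed the generating function in (ii) as a determinant, and
evaluated it at $t=1$. This proves (ii) summed over $i$.\footnote{The
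introduction of \cite{I2} states (ii) with a shifted index. The determinant
there is the generating function of $n-1-U_2$. The case $n=3$, where the only
fixed point has $U_2=2$ and the only matrix has $a_{21}=1$, fixes the
normalization used here.}
For (i) he identified the fixed points with a class $\cG_n$ of twisted domino
plane partitions. He also showed that another class $\cD^{\rm C}_n$ has the
cardinality predicted for $\cG_n$. He left two conjectures: a bijection between
these classes, in a two-parameter form \cite[Conjecture~6.3]{I2}, and three
determinant evaluations \cite[Conjecture~7.9]{I2}. As far as we know both have
remained open, and so has (i), even summed over $i$. We prove both; see
Corollary~\ref{cor:dets} for the second.

\begin{theorem}\label{thm:domino}
For all $n\ge1$ and $m\ge0$ there is an explicit bijection
$\cG_{n,m}\to\cD^{\rm C}_{n,m}$ that preserves the number of parts equal to $1$.
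\end{theorem}

Sections~\ref{sec:prelim} and~\ref{sec:bij} collect the known results that we
use. In Section~\ref{sec:paths} we turn the fixed points of $\rho$ into
two-coloured families of lattice paths with free ends. In
Section~\ref{sec:domino} we recolour these so that the ends interlace, which
proves Theorem~\ref{thm:domino}. Recolouring superposed paths is a technique of
Fulmek and Kleber \cite{FK}; our use of it is a lattice analogue of the
superposition and decimation identities of Forrester and Rains \cite{FR}.
Section~\ref{sec:det} writes all the generating functions as cases of one
determinant $\Delta_r(\kappa;t)$. In Section~\ref{sec:eval} we characterize this
determinant by a congruence and check that the known ASM polynomials satisfy it.
This last step is algebraic, and we do not obtain an explicit bijection with ASMs.

The congruence also gives a closed form with a free parameter. Write
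$(z)_j=z(z+1)\cdots(z+j-1)$.

\begin{theorem}\label{thm:x}
Let $x$ be an indeterminate, and for $0\le j\le r$ put
\[
c_{r,j}=\frac{6r+2x+1-3j}{6r+2x+1}\cdot
\frac{(-4)^j\,(-r)_j\,(-2r-x)_j\,(-3r-x-\frac12)_j}{j!\,(-2r)_j\,(-4r-2x)_j}.
\]
Then
\begin{multline*}
\det_{0\le a,b<r}\left((1+t^2)\binom{a+b+x}{2a-b}
+t\binom{a+b+x}{2a-b-1}+t\binom{a+b+x}{2a-b+1}\right)\\
=\Bigl(\prod_{s=1}^{r-1}c_{s,s}\Bigr)\sum_{j=0}^r c_{r,j}\,t^j(1-t)^{2r-2j}.
\end{multline*}
\end{theorem}

The case $t=0$ is the determinant evaluated by Mills, Robbins and Rumsey in
\cite{MRR2}. The case $x=2$ evaluates the fourth determinant
$\det R^{\rm e}_{r+1}(t)$ of \cite[Corollary~7.8]{I2}, which is computed there
only at $t=1$.

\section{Preliminaries}\label{sec:prelim}

Let $A_n(t)$ and $\HT_n(t)$ be the generating functions of all, respectively
half-turn symmetric, $n\times n$ ASMs, where a matrix with $a_{1j}=1$ has weight
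$t^{j-1}$. For odd $n\ge3$ let $\VS_n(t)$ be the generating function of
vertically symmetric ASMs, where a matrix with $a_{i1}=1$ has weight $t^{i-2}$.
Reflection shows that these polynomials are palindromic. Their degrees are
$n-1$, $n-1$ and $n-3$.

We write $F\doteq G$ if $F$ is a nonzero constant multiple of $G$. We use the
following published formulae, valid for $n\ge1$; they are also collected in
\cite[Section~2]{I2}. Zeilberger \cite{Z2} proved
\begin{equation}\label{eq:A}
A_n(t)\doteq\sum_{j=0}^{n-1}\binom{n-1+j}{j}\binom{2n-2-j}{n-1}t^j.
\end{equation}
By work of Kuperberg, Stroganov and Razumov \cite{Ku,St2,RS2},
\begin{equation}\label{eq:HT}
\HT_{2n}(t)=A_n(t)\tA_n(t),\qquad
3\HT_{2n+1}(t)=A_{n+1}(t)\tA_n(t)+A_n(t)\tA_{n+1}(t),
\end{equation}
where $\tA_1(t)=1+t$ and, for $n\ge2$,
\begin{equation}\label{eq:tA}
\tA_n(t)\doteq\sum_{j=0}^n
\frac{(n^2-n-nj+j^2)\,(n+j-2)!\,(2n-j-2)!}{j!\,(n-j)!}\,t^j.
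\end{equation}
(Our $\tA_n$ is $\tA^{\rm HTS}_{2n}$ in \cite{I2}.) Razumov and Stroganov
\cite{RS1} expressed the coefficients of $\VS_{2n+1}(t)$ as alternating partial
sums of those of $A_{2n}(t)$, up to a constant. Their formula says
\begin{equation}\label{eq:VS}
(1+t)\VS_{2n+1}(t)\doteq A_{2n}(t).
\end{equation}
Deleting the rows and columns that are forced when the $1$ is in its extreme
position gives
\begin{equation}\label{eq:zero}
\begin{gathered}
A_{n+1}(0)=A_n(1),\qquad \HT_{n+2}(0)=\HT_n(1),\qquad
\VS_{2n+3}(0)=\VS_{2n+1}(1),\\
\text{and hence}\qquad \tA_{n+1}(0)=\tA_n(1).
\end{gathered}
\end{equation}

For a Laurent series $f$ in $u$, we write $[u^j]f$ for a coefficient and
$\CT f$ for $[u^0]f$. A column-strict plane partition has positive parts that
decrease weakly along rows and strictly down columns.

\section{Bijections and statistics}\label{sec:bij}

Throughout, $n\ge1$, $m\ge0$ and $N=n+m$. An \emph{index} is an integer $i$ with
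$m\le i<N$.

\begin{definition}[\cite{I1,I2}]
Let $\cP_{n,m}$ be the set of column-strict plane partitions with at most $n$
columns whose parts in column $j$ are at most $N-j$. A part attaining this bound
is \emph{saturated}. Put $\cP_n=\cP_{n,0}$. For $c\in\cP_{n,m}$ let $\oU_k(c)$
count the parts equal to $k$ together with the saturated parts smaller than $k$.
\end{definition}

Let $2\le k\le N$. A part $k$ or $k-1$ is \emph{free} if its column contains only
one of these two values and it is not a saturated $k-1$. The free parts in a row
form a run of $h$ parts $k$ followed by $l-h$ parts $k-1$. The \emph{twisted
Bender--Knuth involution} $\tpi_k$ replaces $h$ by $l-h$ in every row. It
preserves the shape, and it exchanges the number of $k$'s with the number of
unsaturated $(k-1)$'s.

For $c\in\cP_n$, let $\lambda$ be the shape formed by the parts $\ge2$, and put
$\lambda_0=n-1$. If row $p$ contains $h$ ones, where $1\le p<n$, then
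$\tpi_1$ changes this number to $\lambda_{p-1}-\lambda_p-h$.

\begin{theorem}[{Ishikawa \cite[Theorems~3.3 and~4.2]{I2}}]\label{thm:ish}
For $c\in\cP_n$ define $b$ by letting $n-b_{ij}$ be the number of parts
$\ge j-i+1$ in row $n-j$ of $c$. This is a bijection $\cP_n\to\cB_n$. It carries
$\tpi_k$ to $\pi_k$, and $U_k(b)=n-1-\oU_k(c)$.
\end{theorem}

The map $\tpi_k$ changes only the shape formed by the parts $\ge k$. So $c$ is
fixed by $\tpi_2\tpi_4\cdots$ if and only if it is fixed by each factor, and
likewise for $\tpi_1\tpi_3\cdots$. We denote the sets of fixed points by
$\cP^\rho_{n,m}$ and $\cP^\gamma_n$. The next observation is the first step of
the construction in \cite[Section~6]{I2}.

\begin{lemma}\label{lem:gamma}
Let $n\ge3$ be odd. Deleting the ones and subtracting $1$ from the other parts is
a bijection $c\mapsto c'$ from $\cP_n^\gamma$ onto the set of
$c'\in\cP^\rho_{n-1}$ whose rows all have even length. Moreover
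$\oU_2(c)=\oU_1(c')$.
\end{lemma}

\begin{proof}
The plane partition $c$ is fixed by $\tpi_1$ exactly when row $p$ has
$(\lambda_{p-1}-\lambda_p)/2$ ones for every $p$. Since $\lambda_{n-1}=0$, this is
possible exactly when all $\lambda_p$ are even, and then the ones are determined.
The first row has length $(n-1+\lambda_1)/2<n-1$, so no $1$ is saturated.
Finally, for $k\ge1$ the map $\tpi_{2k+1}$ acts on $c'$ as $\tpi_{2k}$.
\end{proof}

For an index $i$, let $C_i\subseteq\{1,\dots,i\}$ be the set of parts in column
$N-i$ of $c\in\cP_{n,m}$, and put
\[
q_i(k)=i+\#\{e\in C_i:e\ge k\}.
\]
Arbitrary sets $C_i\subseteq\{1,\dots,i\}$ come from an element of $\cP_{n,m}$
if and only if $q_i(k)$ is strictly increasing in $i$ for every $k\ge1$.

\section{Invariants and coloured lattice paths}\label{sec:paths}

Consider the directed graph with vertices $(a,p)\in\mathbb Z^2$, $0\le a\le p$,
and edges from $(a,p)$ to $(a-1,p)$ and to $(a-1,p+1)$ for $a\ge1$. We call $p$
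the \emph{height}. An edge of the second kind is a \emph{rise at stage $a$}. For
each index $i$ define the \emph{source}
$\sigma_i=(\lfloor i/2\rfloor,\lceil i/2\rceil)$.

\begin{definition}
A \emph{family} consists of a path $L_i$ from $\sigma_i$ to a vertex $(0,p_i)$
for each index $i$, each path coloured $0$ or $1$, such that paths of the same
colour have no common vertex. A family is \emph{admissible} if $L_i$ has colour
$0$ for every even $i$. It is \emph{alternating} if each $L_i$ has colour
$i\bmod2$ and $p_m\le p_{m+1}\le\dots\le p_{N-1}$.
\end{definition}

\begin{theorem}\label{thm:paths}
There is a bijection from $\cP^\rho_{n,m}$ to the admissible families with the
following properties.
\begin{enumerate}
\item[(i)] The number of rises at stage $k$ equals the number of parts $2k$, and
also the number of unsaturated parts $2k-1$.
\item[(ii)] For an odd index $i$, the path $L_i$ has colour $0$ if and only if
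there is a saturated part $i$.
\item[(iii)] Let $m=0$ and let $n$ be even. All rows have even length if and only
if each $L_i$ has colour $i\bmod2$ and $p_{2a+1}-p_{2a}\in\{0,1\}$ for
$0\le a<n/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $c\in\cP_{n,m}$ and $a\ge0$ put
\[
X_a=\{q_i(2a+1):i\ge2a\},\qquad Y_a=\{q_i(2a+1):i\ge2a+2\},
\]
with $i$ running over indices. The set $X_a$ is obtained from $Y_a$ by adding two
new elements. One is $2a$, present if $2a$ is an index. The other is present if
$2a+1$ is an index; it is $2a+2$ if there is a saturated part $2a+1$, and $2a+1$
otherwise. The only restriction on this choice is that $2a+2$ cannot be added if
it already lies in $Y_a$.

Fix $a\ge1$. The order-preserving map $X_a\to Y_{a-1}$ moves $q_i(2a+1)$ up by
$0$, $1$ or $2$, according to how many of $2a$ and $2a-1$ lie in $C_i$. Call a
maximal set of consecutive integers that all move by $1$ a \emph{block}. The
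blocks correspond to the runs of free parts for $\tpi_{2a}$. Given $X_a$ and
$Y_{a-1}$, the intermediate values $q_i(2a)$ are specified by choosing, in each
block of length $l$, the number $h\in\{0,\dots,l\}$ of largest elements that move
first. Hence exactly one choice is fixed by $\tpi_{2a}$ if all blocks have even
length, and none is fixed otherwise.

We claim that all blocks have even length if and only if $Y_{a-1}$ arises from
$X_a$ by letting some elements jump up by $2$ while the others stay. If the blocks
are even, cut them into pairs $\{q,q+1\}$. The image $\{q+1,q+2\}$ of such a pair
also results from letting $q$ jump and $q+1$ stay. Conversely, suppose that jumps
are given. The order of two elements is reversed only when $q$ jumps and $q+1$
stays, and these pairs are disjoint. Exchanging the images within each pair gives
the order-preserving map. The elements that it moves by $1$ are exactly the
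members of the pairs, so the blocks are even.

The set $J$ of jumping elements is unique, because
\[
\sum_{q\in Y_{a-1}}z^q-\sum_{q\in X_a}z^q=(z^2-1)\sum_{q\in J}z^q .
\]
Its size is half the total displacement. For a fixed point this is the number of
parts $2a$, and also the number of unsaturated parts $2a-1$.

Now represent $q\in X_a$ by the vertex $(a,\lceil q/2\rceil)$ with colour
$q\bmod2$. A jump becomes a rise, staying becomes a level edge, and the colour is
kept in both cases. Distinctness of the elements of $X_a$ says that paths of the
same colour do not meet. The new element $2a$ starts a path of colour $0$ at
$\sigma_{2a}$. The new element $2a+1$ or $2a+2$ starts a path of colour $1$ or
$0$, respectively, at $\sigma_{2a+1}$. Every step is reversible, so we have a
bijection satisfying (i) and (ii).

For (iii), the rows are all even exactly when $|C_{2a}|=|C_{2a+1}|$ for all $a$,
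that is, when $X_0$ is a disjoint union of pairs of consecutive integers. In that
case $X_0$ has $n/2$ even elements, so every odd source has colour $1$. The even
elements of $X_0$ are then $2p_0<2p_2<\cdots$ and the odd ones are
$2p_1-1<2p_3-1<\cdots$. The pairing condition becomes
$|2p_{2a+1}-1-2p_{2a}|=1$ for all $a$. The converse is immediate.
\end{proof}

\section{Domino plane partitions}\label{sec:domino}

A column-strict domino plane partition is a Young diagram tiled by dominoes with
positive labels, the labels decreasing weakly along rows and strictly from tile
to tile down columns. The set $\cD^{\rm C}_{n,m}$ consists of those with at most
$n$ columns, all of even length, in which a domino meeting column $j$ has label
at most $\lceil(N-j)/2\rceil$. The set $\cG_{n,m}$ of twisted domino plane
partitions is the domino form of $\cP^\rho_{n,m}$: parts $2k$ and $2k-1$ are
merged into dominoes labelled $k$, and a saturated $2k-1$ becomes a single square
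labelled $k$.

\begin{definition}
Let $\cQ_{n,m}$ be the set of sequences $(D_i)_{m\le i<N}$ of sets
$D_i\subseteq\{1,\dots,\lceil i/2\rceil\}$ such that
\begin{enumerate}
\item[(Q1)] $|D_m|\le|D_{m+1}|\le\dots\le|D_{N-1}|$;
\item[(Q2)] the $D_i$ with $i$ even, taken in decreasing order of $i$, are the
columns of a column-strict plane partition $d^{\,\rm ev}$, and the $D_i$ with $i$
odd likewise form a column-strict plane partition $d^{\,\rm od}$.
\end{enumerate}
\end{definition}

This is the set $\cQ^{\rm V}_{n,m}$ of \cite{I2}, with the columns of the two
plane partitions interleaved. Ishikawa \cite[Theorems~5.2 and~7.2]{I2} gives
explicit bijections $\cP^\rho_{n,m}\to\cG_{n,m}$ and
$\cD^{\rm C}_{n,m}\to\cQ_{n,m}$ that preserve the number of ones. So
Theorem~\ref{thm:domino} follows from the middle arrow in
\[
\cG_{n,m}\longleftrightarrow\cP^\rho_{n,m}
\xrightarrow{\ \Theta\ }\cQ_{n,m}\longleftrightarrow\cD^{\rm C}_{n,m},
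\]
which we now construct. The proof of Theorem~\ref{thm:main} uses only this arrow.

\begin{theorem}\label{thm:theta}
There is an explicit bijection $\Theta:\cP^\rho_{n,m}\to\cQ_{n,m}$ that preserves
the total number of ones.
\end{theorem}

Below, a condition that involves a subscript which is not an index is omitted. In
an alternating family, call an odd index $i$ \emph{isolated} if
$p_{i-1}<p_i<p_{i+1}$.

\begin{lemma}\label{lem:recolour}
Admissible families are in bijection with pairs consisting of an alternating
family and a set $S$ of its isolated odd indices. The bijection preserves the
multiset of edges. If $1$ is an index, then $1\in S$ if and only if $L_1$ has
colour $0$ in the admissible family.
\end{lemma}

\begin{proof}
Give each path an entering half-edge at its source and a leaving half-edge at its
end, and superpose the paths. Each vertex and each edge is used at most twice.
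Discard the doubly used edges, including doubly used leaving half-edges. Call an
end \emph{single} if only one path ends there. At a vertex used once, join its two
edges. At a vertex used twice, join the two incoming edges if they are distinct,
and join the two outgoing edges if they are distinct. The remaining edges thus
form noncrossing curves, which we call \emph{strands}. They depend only on the
uncoloured superposition. A strand is either closed or has two endpoints, each of
them a source or a single end.

Direct the edges of colour $0$ forwards and those of colour $1$ backwards. This
orients every strand. Conversely, any orientation of the strands determines a
family with the given superposition, each doubly used edge receiving both
colours. A strand from a source to an end has the same colour at its two
endpoints. A strand joining two sources, or two ends, has opposite colours at
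its endpoints.

The graph is planar and lies on one side of the staircase through
$(0,0),(0,1),(1,1),(1,2),\dots$, which contains the sources. So the strands lie in
a disc, and their endpoints occur on its boundary in the order
\[
\sigma_{N-1},\ \dots,\ \sigma_{m+1},\ \sigma_m,\ \varepsilon_m,\
\varepsilon_{m+1},\ \dots,
\]
where $\varepsilon_m,\varepsilon_{m+1},\dots$ are the single ends from lowest to
highest. Call an endpoint even or odd according to its subscript. An even number
of endpoints lies between the two endpoints of a strand. Hence a strand joins a
source and an end of the same parity, or two sources of opposite parity, or two
ends of opposite parity.

It follows that each open strand has exactly one orientation in which the colours
of both endpoints equal their parities. Call it \emph{standard}. A family is
admissible exactly when every strand containing an even source is standard. Each
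of the other open strands joins an odd source to an odd end, or an even end to an
odd end. These strands therefore correspond bijectively to the odd single ends.
Given an admissible family, reverse all its nonstandard open strands, leave the
closed strands unchanged, and record the odd ends of the reversed strands. This
is a bijection onto the families with all open strands standard, together with an
arbitrary set of odd single ends.

It remains to see that all open strands are standard exactly when the family is
alternating. In both cases $L_i$ has colour $i\bmod 2$, and so $p_i<p_{i+2}$.
Suppose that the colours of the single ends alternate, starting with $m\bmod2$.
Insert each double end in the list, ordering its two colours so as to keep the
alternation. We get a weakly increasing list with alternating colours, and this
list must be $p_m,p_{m+1},\dots$. Conversely, if this sequence is weakly
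increasing, then the double ends occupy disjoint pairs of adjacent terms, and
deleting them keeps the alternation. The odd single ends are then the $p_i$ with
$i$ an isolated odd index. This defines $S$.

Finally let $1$ be an index, so that $L_1$ is the single vertex $(0,1)$. If this
end is single, its two half-edges form a strand, which is reversed exactly when
$L_1$ has colour $0$. If it is double, then the other path ending there is $L_2$,
which has colour $0$. In that case $L_1$ has colour $1$ and $1\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Apply Theorem~\ref{thm:paths} and Lemma~\ref{lem:recolour} to
$c\in\cP^\rho_{n,m}$, obtaining an alternating family $(L_i)$ and a set $S$. For
an odd index $i$ put $\delta_i=1$ if $p_{i-1}=p_i$ or $i\in S$, and $\delta_i=0$
otherwise. Then
\begin{equation}\label{eq:interlace}
p_{i-1}<p_i+\delta_i\le p_{i+1}\qquad(i\text{ odd}).
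\end{equation}
Conversely, suppose that numbers $\delta_i\in\{0,1\}$ satisfy
\eqref{eq:interlace}. Then the $p_i$ are weakly increasing, $\delta_i=1$ when
$p_{i-1}=p_i$, and $\delta_i=0$ when $p_i=p_{i+1}$. So the $\delta_i$ come from a
unique set $S$.

For even $i$ let $D_i$ be the set of stages at which $L_i$ rises. For odd $i$ let
$D_i$ consist of the numbers $k+1$ such that $L_i$ rises at stage $k$, together
with $1$ if $\delta_i=1$. Then $|D_i|=p_i-i/2$ for even $i$, and
$|D_i|=p_i+\delta_i-(i+1)/2$ for odd $i$. Thus \eqref{eq:interlace} is (Q1).
Condition (Q2) says that
\[
\#\{e\in D_i:e\ge k\}\le\#\{e\in D_{i+2}:e\ge k\}\qquad(k\ge1).
\]
The case of odd $i$ and $k=1$ follows from (Q1). The other cases say that $L_i$
and $L_{i+2}$ are disjoint. We have therefore obtained a bijection onto
$\cQ_{n,m}$.

If there is an odd index, then $d^{\,\rm od}$ lies in a set $\cP_{n',m'}$
determined by $n$ and $m$. As a last step apply $\tpi_2$ to $d^{\,\rm od}$, which
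is an involution of $\cQ_{n,m}$ because it preserves the shape. Call the result
$\Theta(c)$.

The ones of $d^{\,\rm ev}$ count the rises at stage $1$ of the even paths. After
the last step, the unsaturated ones of $d^{\,\rm od}$ count the rises at stage $1$
of the odd paths. By Theorem~\ref{thm:paths}(i), these together count the
unsaturated ones of $c$. A saturated $1$ occurs in $d^{\,\rm od}$ exactly when
$1$ is an index and $\delta_1=1$. Since $p_1=1$ and $p_0=0$, this means
$1\in S$. By Lemma~\ref{lem:recolour} and Theorem~\ref{thm:paths}(ii), it happens
exactly when $c$ has a saturated $1$.
\end{proof}

For example, let $c\in\cP^\rho_4$ consist of the single part $3$. No path rises,
the ends are $0,1,1,2$, and only $L_1$ has colour $1$. The lemma recolours $L_3$
and gives $S=\{3\}$. So $D_3=\{1\}$ and the other $D_i$ are empty, and the last
step changes $D_3$ to $\{2\}$.

\section{Determinantal formulae}\label{sec:det}

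Let $K$ be a field of characteristic $0$, and put
\[
w=u(1+u),\qquad y=\frac{u^2}{1+u},\qquad \phi=(1+tu)(1+t/u).
\]
The substitution $u\mapsto1/u$ exchanges $w$ and $y^{-1}$ and fixes $\phi$. For
$\kappa\in K[[u]]$ define
\[
\Delta_r(\kappa;t)=\det_{0\le a,b<r}\bigl(\CT[\,y^{-a}w^b\phi\,\kappa\,]\bigr),
\qquad \Delta_0(\kappa;t)=1.
\]

\begin{theorem}\label{thm:det}
For $r\ge0$,
\begin{align}
\sum_{c\in\cP^\rho_{2r+1}}t^{\oU_1(c)}&=\Delta_r\bigl((1-u)^{-1};t\bigr),
\label{eq:d1}\\
\sum_{c\in\cP^\rho_{2r+2}}t^{\oU_1(c)}&=(1+t)\,\Delta_r(2+u;t),\label{eq:d2}\\
\sum_{c\in\cP^\gamma_{2r+3}}t^{\oU_2(c)}&=\Delta_r(1+u;t).\label{eq:d3}
\end{align}
\end{theorem}

Formula \eqref{eq:d3} is Ishikawa's determinant, and the right-hand sides of
\eqref{eq:d1} and \eqref{eq:d2} are forms of his generating functions for
$\cD^{\rm C}_{n,0}$. We derive them in the form we need, by his method.

\begin{proof}
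Put $f_0=1$ and $f_a=u(1+tu)w^{a-1}$ for $a\ge1$. This is the generating function
of the paths from $(a,a)$, where $u$ records the final height and $t$ a rise at
stage $1$. Equivalently, it is the sum over $D\subseteq\{1,\dots,a\}$ of
$u^{a+|D|}$, multiplied by $t$ when $1\in D$. We have
\begin{equation}\label{eq:ff}
f_{a+1}(1/u)\,f_{b+1}(u)=y^{-a}w^b\phi\qquad(a,b\ge0).
\end{equation}
By the Lindstr\"om--Gessel--Viennot lemma, disjoint paths from consecutive
vertices $(a,a)$ to given heights have as generating function the corresponding
minor of the matrix $([u^s]f_a)$.

For strictly increasing sequences $(\alpha_a)$ and $(\beta_b)$ of equal length,
the determinant $\det(\chi\{\alpha_a\le\beta_b\})$ is $1$ if
$\alpha_1\le\beta_1<\alpha_2\le\beta_2<\cdots$, and $0$ otherwise. Here $\chi$ is
the indicator function. Indeed, each column is an initial string of ones, and the
lengths of these strings increase weakly.

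By Theorem~\ref{thm:theta} we may replace $\cP^\rho_n$ by $\cQ_{n,0}$. Put
$s_i=\lceil i/2\rceil+|D_i|$. Then (Q1) reads $s_0<s_1\le s_2<s_3\le\cdots$.

For $n=2r+1$ we drop $D_0=\emptyset$. Both plane partitions then correspond to
$f_1,\dots,f_r$. By the Cauchy--Binet formula, the generating function is the
determinant with entries
\[
\sum_{s'\le s}[u^s]f_a\cdot[u^{s'}]f_b=\CT\frac{f_a(1/u)f_b(u)}{1-u}
\qquad(1\le a,b\le r).
\]
With \eqref{eq:ff} this proves \eqref{eq:d1}.

For $n=2r+2$ the two plane partitions correspond to $f_0,\dots,f_r$ and
$f_1,\dots,f_{r+1}$. We get the determinant with entries
\[
\sum_{s<s'}[u^s]f_a\cdot[u^{s'}]f_{b+1}
=\CT\frac{f_a(u)\,y^{-b}(1+t/u)}{1-u}\qquad(0\le a,b\le r).
\]
Row $0$ has entries $f_{b+1}(1)=2^b(1+t)$. For $b=r,\dots,1$ subtract twice column
$b-1$ from column $b$. Row $0$ becomes $(1+t,0,\dots,0)$. Since
$y^{-1}-2=(1-u)(1+2u)/u^2$, the entries with $a,b\ge1$ become
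$\CT[w^{a-1}y^{-(b-1)}\phi\,(2+1/u)]$. These are constant terms of Laurent
polynomials, so we may substitute $1/u$ for $u$. This gives \eqref{eq:d2}.

For \eqref{eq:d3} use Lemma~\ref{lem:gamma} and Theorem~\ref{thm:paths}(iii), and
lower the odd paths by one unit. Both colours then correspond to
$f_0,\dots,f_r$, and their final heights $\alpha_a$ (colour $0$) and $\beta_a$
(colour $1$) must satisfy $\alpha_a-\beta_a\in\{0,1\}$. The indicator of this
condition is $\det(\chi\{\alpha_a-\beta_b\in\{0,1\}\})$, because only the identity
permutation can contribute. So the generating function is
$\det_{0\le a,b\le r}\CT[f_a(1/u)f_b(u)(1+u)]$. Its row $0$ is $(1,0,\dots,0)$,
and \eqref{eq:ff} finishes the proof.
\end{proof}

For instance, the case $r=2$ of \eqref{eq:d1} is
\[
\det\begin{pmatrix}1+t+t^2&t\\2(1+t)^2&3+5t+3t^2\end{pmatrix}
=3+6t+7t^2+6t^3+3t^4=\HT_5(t).
\]

\section{Evaluation of the determinants}\label{sec:eval}

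Let $\bar t=t/(t-1)$. The map $t\mapsto\bar t$ is an involution of $K[[t]]$, and
$1-\bar t=1/(1-t)$. Define the subring
\[
\cE_r=\{F\in K[[t]]:F(t)-F(\bar t)=O(t^{2r})\}.
\]
Under the substitution $u=t/(1-t)$ we have
\begin{equation}\label{eq:subst}
w=\frac{t}{(1-t)^2},\qquad y=\frac{t^2}{1-t},\qquad
1+u=\frac1{1-t},\qquad\frac{1+2u}{1+u}=1+t,
\end{equation}
and $y$ is invariant under the involution. Every series has a unique expansion
$\sum_j(\alpha_j+\beta_jt)y^j$, and $t-\bar t=2t+O(t^2)$. Hence
\begin{equation}\label{eq:E}
\cE_r=K[y]+t^{2r}K[[t]].
\end{equation}

The next lemma is the key to all the evaluations. Its proof translates row and
column operations into operations on series, a method used for related binomial
determinants by Gessel and Xin \cite{GX}.

\begin{lemma}\label{lem:key}
Let $r\ge1$, and suppose that $\kappa(0)\ne0$ and $\Delta_{r-1}(\kappa;1)\neq0$.
Then $\Delta_r(\kappa;t)$ is the unique polynomial $G$ such that
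\begin{enumerate}
\item[(a)] $t^{2r}G(1/t)=G(t)$;
\item[(b)] $(1+t)(1-t)^r\,G(t)\big/\kappa\bigl(t/(1-t)\bigr)\in\cE_r$;
\item[(c)] $G(0)=\kappa(0)\,\Delta_{r-1}(\kappa;1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_{ak}=\CT[y^{-a}w^k\kappa]$. Then $M_{ak}=0$ for $k>2a$, and
$M_{a,2a}=\kappa(0)$. Since $\phi=w/y$ at $t=1$,
\begin{equation}\label{eq:minor}
\Delta_{r-1}(\kappa;1)=\det_{1\le a,k\le r-1}(M_{ak}).
\end{equation}

\emph{Step 1: the meaning of (a) and (b).} The polynomials satisfying (a) are
exactly
\begin{equation}\label{eq:G}
G(t)=\sum_{k=r}^{2r}e_k\,t^{2r-k}(1-t)^{2k-2r}.
\end{equation}
The $e_k$ are unique, and $e_{2r}=G(0)$. Put $e_k=0$ for all other $k\ge1$. We
claim that (b) holds if and only if there are $\beta_1,\dots,\beta_r\in K$ with
\begin{equation}\label{eq:row}
e_k=\sum_{a=1}^r\beta_aM_{ak}\qquad\text{for all }k\ge1.
\end{equation}
Let $E=\sum_ke_kw^{-k}$. Since $(1+2u)/(1+u)=uw'/w$, we have
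$\CT[w^j(1+2u)/(1+u)]=\chi\{j=0\}$ for every integer $j$. So \eqref{eq:row} says
that the Laurent series
\[
\frac{1+2u}{1+u}\,E-\kappa\sum_{a=1}^r\beta_ay^{-a}
\]
has zero constant term after multiplication by any $w^k$ with $k\ge1$. This holds
exactly when the series has no negative powers of $u$. Multiply it by
$y^r/\kappa$ and substitute $u=t/(1-t)$. By \eqref{eq:subst} we have
$y^rE=(1-t)^rG(t)$. The condition therefore says that the series in (b) equals
$\sum_a\beta_ay^{r-a}+O(t^{2r})$. The claim follows from \eqref{eq:E}.

\emph{Step 2: uniqueness.} Suppose that $G$ satisfies (a) and (b) and that
$G(0)=0$. Equation \eqref{eq:row} with $k=2r$ gives $\beta_r=0$. The equations
with $1\le k<r$ then give $\beta_1=\dots=\beta_{r-1}=0$, because the determinant
\eqref{eq:minor} is nonzero. So $G=0$.

\emph{Step 3: the determinant.} Here $t$ is again independent of $u$. Put
$\xi=(1-t)^2/t$. From $\phi=t(\xi+w/y)$ and $w-y/w=y(3+y)$ we obtain
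\[
\phi=t\cdot\frac wy\cdot\frac{1-(3\xi+\xi^2)y-\xi y^2}{1-\xi w}.
\]
After shifting both indices by one, this gives
\[
\Delta_r(\kappa;t)=t^r\det_{1\le a,b\le r}
\CT\left[y^{-a}\bigl(1-(3\xi+\xi^2)y-\xi y^2\bigr)
\frac{w^b\kappa}{1-\xi w}\right].
\]
A term $y^{-a'}$ with $a'\le0$ contributes nothing, since $b\ge1$. So the
quadratic polynomial in $y$ can be removed by unitriangular row operations. Next,
for $b=1,\dots,r-1$ subtract $\xi$ times column $b+1$ from column $b$. This removes
the denominator from all columns but the last. Expanding the last column, we find
\[
\Delta_r(\kappa;t)=t^r\sum_{k\ge r}\xi^{k-r}e_k,
\]
where $e_k$ is now the determinant of $(M_{ab})$ with rows $1,\dots,r$ and columns
$1,\dots,r-1,k$. These $e_k$ vanish for $1\le k<r$ and for $k>2r$, so
$\Delta_r(\kappa;t)$ has the form \eqref{eq:G}. Cofactor expansion along the last
column gives \eqref{eq:row}, with $\beta_r=\Delta_{r-1}(\kappa;1)$. This proves
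(a) and (b), and $e_{2r}=\beta_r\kappa(0)$ proves (c).
\end{proof}

We now turn to the ASM polynomials. The following lemma is a version of
Stroganov's three-term functional equation \cite{St1}. We prove it directly from
\eqref{eq:A} and \eqref{eq:tA}.

\begin{lemma}\label{lem:three}
For $n\ge1$ put $g_n(t)=(1-t)^{n/2}A_n(t)$ and
$\tilde g_n(t)=(1-t)^{(n-1)/2}\tA_n(t)$. Then
\begin{align*}
g_n(t)-g_n(\bar t)&=(-1)^nA_n(1)\,t^{2n-1}+O(t^{2n}),\\
\tilde g_n(t)-\tilde g_n(\bar t)&=(-1)^{n-1}\tA_n(1)\,t^{2n-1}+O(t^{2n}).
\end{align*}
\end{lemma}

\begin{proof}
For $\epsilon\in\{0,1\}$ let $F_\epsilon(t)$ be the residue at $z=0$ of
\[
\omega=\frac{(1+t-3tz)^\epsilon\,dz}{\bigl(z(1-z)(1-tz)\bigr)^n}.
\]
Binomial expansion shows that $F_0$ is the sum in \eqref{eq:A}. For $n=1$ we have
$F_1=1+t$. For $n\ge2$ the coefficient of $t^j$ in $F_1$ is
\[
\frac{(n+j-2)!\,(2n-j-2)!}{(n-1)!^2\,j!\,(n-j)!}
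\bigl\{(n+j-1)(n-j)+j(2n-1-j)-3j(n-j)\bigr\},
\]
and the expression in braces is $n^2-n-nj+j^2$. Thus $F_0\doteq A_n$ and
$F_1\doteq\tA_n$.

The substitution $z=1-s$ shows that the residue of $\omega$ at $z=1$ is
$-(1-t)^{\epsilon-n}F_\epsilon(\bar t)$. The substitution $z=(1-s)/t$ shows that
the residue at $z=1/t$ is
$-t^{2n-1}(t-1)^{\epsilon-n}F_\epsilon\bigl(1/(1-t)\bigr)$. There is no pole at
infinity, so
\[
F_\epsilon(t)-(1-t)^{\epsilon-n}F_\epsilon(\bar t)
=t^{2n-1}(t-1)^{\epsilon-n}F_\epsilon\Bigl(\frac1{1-t}\Bigr).
\]
Multiplying by $(1-t)^{(n-\epsilon)/2}$ gives both assertions.
\end{proof}

\begin{theorem}\label{thm:eval}
For $r\ge0$,
\begin{gather*}
\Delta_r(1+u;t)=\VS_{2r+3}(t),\qquad
(1+t)\,\Delta_r(2+u;t)=\HT_{2r+2}(t),\\
\Delta_r\bigl((1-u)^{-1};t\bigr)=\HT_{2r+1}(t).
\end{gather*}
\end{theorem}

\begin{proof}
The identities hold for $r=0$. We use induction and apply Lemma~\ref{lem:key} to
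\[
G=\VS_{2r+3}(t),\qquad G=\HT_{2r+2}(t)/(1+t),\qquad G=\HT_{2r+1}(t),
\]
respectively. The second is a polynomial because $\HT_{2r+2}$ is palindromic of
odd degree. All three satisfy (a). By the induction hypothesis
$\Delta_{r-1}(\kappa;1)$ is positive, and (c) follows from \eqref{eq:zero}. It
remains to check (b). Lemma~\ref{lem:three} shows that $g_n$ and $\tilde g_n$ lie
in $\cE_r$ whenever $n>r$.

For $\kappa=1+u$, the series in (b) is $(1+t)(1-t)^{r+1}\VS_{2r+3}(t)$. By
\eqref{eq:VS} this is a constant multiple of $g_{2r+2}$, so it lies in $\cE_r$.

For $\kappa=2+u$ we have $\kappa(t/(1-t))=(1-t)^{-1/2}(4+y)^{1/2}$. By
\eqref{eq:HT} the series in (b) is $(4+y)^{-1/2}g_{r+1}\tilde g_{r+1}$, which lies
in $\cE_r$.

For $\kappa=(1-u)^{-1}$ we have
$(1+t)/\kappa(t/(1-t))=(1+t)(1-2t)/(1-t)=1-2y$. By \eqref{eq:HT} the series in
(b) is $\frac13(1-2y)F$, where $F=g_{r+1}\tilde g_r+g_r\tilde g_{r+1}$. The factors
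$g_{r+1}$ and $\tilde g_{r+1}$ are invariant modulo $t^{2r+1}$. So
Lemma~\ref{lem:three} gives
\[
F(t)-F(\bar t)=(-1)^{r}\bigl(A_r(1)\tA_{r+1}(0)-A_{r+1}(0)\tA_r(1)\bigr)t^{2r-1}
+O(t^{2r}).
\]
The coefficient of $t^{2r-1}$ vanishes by \eqref{eq:zero}. Hence $F\in\cE_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:ish}, \ref{thm:det} and~\ref{thm:eval}, the generating
function of $n-1-U_1$ on the fixed points of $\rho$ is $\HT_n(t)$. For odd $n$,
that of $n-1-U_2$ on the fixed points of $\gamma$ is $\VS_n(t)$. These polynomials
are palindromic of degrees $n-1$ and $n-3$. Therefore
\[
\sum_{\rho(b)=b}t^{U_1(b)}=\HT_n(t),\qquad
\sum_{\gamma(b)=b}t^{U_2(b)}=t^2\VS_n(t),
\]
which are statements (i) and (ii).
\end{proof}

\begin{corollary}[Conjecture~7.9 of \cite{I2}]\label{cor:dets}
For $r\ge1$, the matrices of \cite[Corollary~7.8]{I2} satisfy
\[
\det R^{\rm o}_r(t)=\VS_{2r+1}(t),\qquad
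\det C^{\rm e}_r(t)=\HT_{2r}(t),\qquad
\det C^{\rm o}_r(t)=\HT_{2r-1}(t).
\]
\end{corollary}

\begin{proof}
By \cite[Theorem~6.2 and Corollary~7.8]{I2}, these determinants are the generating
functions of $\oU_2$ on $\cP^\gamma_{2r+1}$ and of the number of ones on
$\cD^{\rm C}_{2r,0}$ and on $\cD^{\rm C}_{2r-1,0}$. Now apply
Theorems~\ref{thm:domino}, \ref{thm:det} and~\ref{thm:eval}.
\end{proof}

\begin{corollary}
For $n\ge2$ there exists a bijection from $\cB_n$ to the $n\times n$ ASMs that
carries $\rho$ to the half turn and sends each $b$ to a matrix with
$a_{1,U_1(b)+1}=a_{n,n-U_2(b)}=1$.
\end{corollary}

\begin{proof}
Fonseca and Zinn-Justin \cite{FZ} proved that the arrays with $(U_1,U_2)=(i,j)$
are equinumerous with the ASMs having $a_{1,i+1}=a_{n,n-j}=1$. Both involutions
exchange the classes $(i,j)$ and $(j,i)$; for $\rho$ this follows from
\cite[Proposition~4.1]{I2}. Choose any bijection on each class with $i<j$, and
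transport it to the class $(j,i)$. On a class $(i,i)$ the two involutions have
equally many fixed points by Theorem~\ref{thm:main}(i), so they are conjugate.
\end{proof}

The last proof uses Bailey's cubic transformation \cite{Ba}: for
$\alpha=\beta+\beta'-\frac12$,
\begin{equation}\label{eq:bailey}
{}_3F_2\!\left(\begin{matrix}\alpha,\ \beta,\ \beta'\\
2\beta,\ 2\beta'\end{matrix};-4w\right)
=(1+w)^{-\alpha}\,
{}_3F_2\!\left(\begin{matrix}\frac\alpha3,\ \frac{\alpha+1}3,\ \frac{\alpha+2}3\\
\beta+\frac12,\ \beta'+\frac12\end{matrix};\frac{27w^2}{4(1+w)^3}\right)
\end{equation}
as power series in $w$. The differentiated form that we need is of the kind
studied by Gessel and Stanton \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:x}]
The determinant is $\Delta_r((1+u)^x;t)$, over $K=\mathbb Q(x)$. We use induction
on $r$, the case $r=0$ being trivial. The proposed value satisfies condition (a)
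of Lemma~\ref{lem:key}. It satisfies (c) because $c_{r,0}=1$ and, by induction,
$\Delta_{r-1}((1+u)^x;1)=\prod_{s=1}^{r-1}c_{s,s}\neq0$.

To check (b), write $1+u=1/(1-t)=e^\theta$. The involution $t\mapsto\bar t$ becomes
$\theta\mapsto-\theta$. Put $C(w)=\sum_jc_{r,j}w^j$. By \eqref{eq:subst} it suffices
to show that $(1+2u)e^{-(3r+x+1)\theta}C(w)$ is even in $\theta$ modulo
$\theta^{2r}$.

In \eqref{eq:bailey} take $\beta'=-2r-x$ and let $\beta\to-r$, so that
$\alpha=-3r-x-\frac12$. On both sides the coefficients of $w^j$ with $j\le2r$ are
regular at this point, and on the left they vanish for $r<j\le2r$. Let $B(w)$ be
the sum of the terms on the left with $j\le r$. Then
\[
C(w)=B(w)+\frac3{2\alpha}\,wB'(w).
\]
We have $1+w=e^\theta(1+y)$ and $w^2/(1+w)^3=y/(1+y)^3$, and $y$ is even in
$\theta$. So \eqref{eq:bailey} gives
$B(w)=e^{-\alpha\theta}h(\theta)+O(\theta^{2r+1})$ with $h$ even. Since
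$w\frac d{dw}=\frac u{1+2u}\frac d{d\theta}$, we obtain modulo $\theta^{2r+1}$
\begin{align*}
(1+2u)\,C(w)&\equiv e^{-\alpha\theta}
\Bigl(\bigl(1+\tfrac u2\bigr)h+\tfrac{3u}{2\alpha}h'\Bigr)\\
&=e^{(\frac12-\alpha)\theta}
\Bigl(h\cosh\tfrac\theta2+\tfrac3\alpha\,h'\sinh\tfrac\theta2\Bigr).
\end{align*}
The last bracket is even, and $\frac12-\alpha=3r+x+1$. This proves (b).
\end{proof}

Condition (b) is unchanged when $\kappa$ is multiplied by a unit of $K[[y]]$.
Now $(1+u)^x+(1+u)^{x'}$ equals $(1+u)^{(x+x')/2}$ times the even series
$2\cosh\frac{(x-x')\theta}2$. So Lemma~\ref{lem:key} and induction also give
\[
\Delta_r\bigl((1+u)^x+(1+u)^{x'};t\bigr)=2^r\Delta_r\bigl((1+u)^{(x+x')/2};t\bigr).
\]
Together with Theorem~\ref{thm:x}, this extends the determinant evaluation of
Andrews and Burge \cite{AB}, which is the case $t=0$, to all $t$.

\end{document}
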